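\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hardness Results on Locally Optimal Tours\\ in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a tour through $n$ points in the Euclidean plane, the $k$-Opt heuristic repeatedly shortens it by exchanging at most $k$ segments.
For every sufficiently large constant $k$, we show that (i) finding a tour that $k$-Opt cannot shorten is PLS-complete.
This answers the question of Englert, R\"oglin, and V\"ocking whether Krentel's 1989 hardness result for general metrics extends to Euclidean distances.
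The same reduction shows that (ii) from some tours in the plane, every run of $k$-Opt has exponential length, and (iii) it is PSPACE-hard to find a local optimum reachable from a given tour.
To our knowledge, none of the three statements was known in any fixed dimension, for any $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study how hard it is to shorten a traveling salesman tour until no small change helps.
The input is a set $P$ of $n$ points in the plane.
A \emph{tour} is a cycle through all the points of $P$, drawn with straight edges, and its length is measured in the Euclidean metric.
A \emph{$k$-move} turns a tour into another tour by replacing at most $k$ edges.
The flip that uncrosses two edges is an example of a $2$-move.

The \emph{reconfiguration graph} has one vertex per tour and one arc per $k$-move that strictly decreases the length.
Its sinks are the \emph{$k$-optimal} tours, and the runs of the $k$-Opt heuristic are its paths that end in a sink.
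Writing $\operatorname{dist}(T,T')$ for the directed distance in this graph, let
\[
\dd_k(n)=\max_{|P|=n}\ \max_{T}\ \min_{T'\ k\text{-optimal}} \operatorname{dist}(T,T').
\]
Thus $\dd_k(n)$ is the worst-case number of steps of $k$-Opt when the moves are chosen in the best possible way.
We ask how large $\dd_k(n)$ is, and whether a sink can be found efficiently by any method.

The second question belongs to the theory of the class PLS~\cite{JPY88}.
A local search problem is in PLS if polynomial time suffices to produce a solution, to evaluate its integer cost, and to find a better neighbor when there is one.
A PLS-reduction maps instances forward and solutions backward in polynomial time, sending local optima to local optima.

\paragraph{Related Work.}
If only crossing edges may be exchanged, every sequence of moves has length $O(n^3)$~\cite{LS81}.
Such flips can nevertheless perform computations.
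Das, Das, da Fonseca, Gerard, and Rivier~\cite{DDFGR} encode planar monotone formulas in red-blue matchings, and deduce that the shortest untangling sequence is NP-hard to approximate.

For arbitrary metrics, Krentel~\cite{Kre89} showed that finding a $k$-optimal tour is PLS-complete when $k$ is a large constant.
Heimann, Hoang, and Hougardy~\cite{HHH24} pointed out a gap in his argument and gave a proof for $k\ge 17$.
They also constructed tours from which all runs are exponentially long, first for $k\ge5$ and eventually for all $k\ge2$~\cite{HHH24,HHH26a,HHH26b}.
These constructions choose the edge weights freely and obtain the triangle inequality by adding a large constant, which does not yield points in the plane.

In the plane, Englert, R\"oglin, and V\"ocking~\cite{ERV14} showed that \emph{some} runs of $2$-Opt are exponentially long.
This gives no lower bound on $\dd_2(n)$.
Among their open problems is whether Krentel's construction can be carried out in the Euclidean metric~\cite[Section~7]{ERV14}.
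PLS-hardness is known for several Euclidean clustering problems~\cite{Bra17,MMRS24}, but there the dimension grows with the input.

\paragraph{Contributions.}
We answer this question positively, already in the plane (Theorem~\ref{thm:main} and Table~\ref{tab:summary}).
As in Krentel's theorem, $k$ must be at least some absolute constant $k_0$.
Our constant is large and we have not tried to optimize it; in particular, $2$-Opt and $3$-Opt are not covered.

\begin{table}[ht]
\centering
\caption{Hardness of $k$-Opt in general metrics and in the plane.}
\label{tab:summary}
\smallskip
\begin{tabular}{|r|l|l|}
\hline
 & general metrics & Euclidean plane\\ \hline
finding a local optimum is PLS-complete & \cite{Kre89,HHH24} & $k\ge k_0$, Thm.~\ref{thm:main}\\
all runs from some tour are exponential & \cite{HHH24,HHH26a,HHH26b} & $k\ge k_0$, Thm.~\ref{thm:main}\\ \hline
\end{tabular}
\end{table}

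Section~\ref{sec:PLS} derives the hardness results from a simulation of local search for Max-Cut.
Sections~\ref{sec:cells} and~\ref{sec:IS} make that problem planar.
As a by-product, they show that weighted independent set with swaps of constant size, which is PLS-complete in general graphs~\cite{KM22}, remains so in planar graphs of maximum degree three.
Section~\ref{sec:points} builds the point set, Section~\ref{sec:structure} determines all its $k$-optimal tours, and Section~\ref{sec:weights} encodes the weights.

\section{PLS-Completeness}
\label{sec:PLS}

This section states the main theorem and reduces it to a simulation result.

\begin{problem}
\label{pb:kopt}
Let $k\ge2$ be fixed.\\
Input: A finite set $P\subset\mathbb{Q}^2$, with coordinates written in binary.\\
Output: A $k$-optimal tour of $P$.
\end{problem}

\begin{theorem}
\label{thm:main}
There is a constant $k_0$ such that the following holds for every fixed $k\ge k_0$.
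\begin{enumerate}
\item[(i)] Problem~\ref{pb:kopt} is PLS-complete.
\item[(ii)] For infinitely many $n$, we have $\dd_k(n)\ge 2^{n^{\Omega(1)}}$, even with coordinates of $n^{O(1)}$ bits.
\item[(iii)] Given $P$ and a tour $T$, it is PSPACE-hard to compute a $k$-optimal tour reachable from $T$ in the reconfiguration graph.
\end{enumerate}
\end{theorem}

\paragraph{Reduction Strategy.}
Our reduction resembles the hardness proof of Das et al.~\cite{DDFGR}: both represent a truth value by the choice between two crossing-free matchings of a few points, and arrange these gadgets along a planar monotone formula.
Their gadgets are used once, since each flip removes a crossing at a definite gain in length.
Ours must switch back and forth exponentially often.
We therefore use the two matchings formed by alternate sides of an equilateral polygon, which have the same length.
A tiny displacement of one vertex then gives the variable any weight we like.

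Our clauses have the form $\overline{u}\vee\overline{v}$, so the satisfying assignments are independent sets.
They are enforced by connectivity, because a violated clause would close a subtour.
The gadgets are joined by dense rows of points, a device that goes back to the NP-hardness proofs for Euclidean tours~\cite{GGJ76,Pap77}.

Two difficulties remain.
First, a move of bounded size cannot update a wire that passes through many crossovers, so the usual planarization of formulas creates false local optima.
We let such wires change one cell at a time, guided by a circuit of small weight.
Second, a PLS-reduction must account for \emph{every} local optimum, including tours that jump between the rows.
We group the jumps into closed curves, and show that such a curve would have to be too straight to close up.

\paragraph{The Source Problem.}
Let $H$ be a graph with vertices $1,\dots,h$ and non-negative integer edge weights $w_e$.
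A \emph{cut} is a vector $x\in\{0,1\}^h$, and its weight is the total weight of the edges $uv$ with $x_u\ne x_v$.
A vertex $u$ is \emph{improving} if changing $x_u$ strictly increases the weight, and this change is an \emph{improving step}.
A cut without improving vertex is \emph{locally maximal}.

\begin{theorem}[\cite{ET11,MT10}]
\label{thm:maxcut}
Finding a locally maximal cut is PLS-complete in graphs of maximum degree five.
In graphs of maximum degree four, there is an infinite family of cuts from which every sequence of improving steps to a locally maximal cut has exponential length, and it is PSPACE-hard to compute a locally maximal cut reachable by improving steps from a given cut.
\end{theorem}

Here, exponential means $2^{N^{\Omega(1)}}$ for instances of size $N$.
Sections~\ref{sec:cells} to~\ref{sec:weights} prove the next theorem, which provides a tight reduction in the sense of Sch\"affer and Yannakakis~\cite{SY91}.

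\begin{theorem}
\label{thm:simulation}
There is a constant $k_0$ such that the following holds for every fixed $k\ge k_0$.
From a weighted graph $H$ of maximum degree at most five, one can compute in polynomial time a set $P^*\subset\mathbb{Q}^2$.
There are a class of \emph{proper} tours of $P^*$ and a polynomial-time map $\pi$ from tours to cuts with these properties.
\begin{enumerate}
\item[(a)] Every $k$-optimal tour $T$ is proper, and $\pi(T)$ is locally maximal.
\item[(b)] For every cut $x$, a proper tour $T$ with $\pi(T)=x$ can be computed in polynomial time.
\item[(c)] If a $k$-move shortens a proper tour $T$ into $T'$, then $T'$ is proper, and $\pi(T')$ either equals $\pi(T)$ or results from it by one improving step.
\end{enumerate}
\end{theorem}

\paragraph{Precision.}
Tour lengths are sums of square roots.
This causes no trouble, because a move involves only a constant number of them.

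\begin{lemma}
\label{lem:gap}
For fixed $k$ and a given $P\subset\mathbb{Q}^2$, one can compute in polynomial time a rational $\gamma\in(0,1]$ such that every $k$-move either preserves the length or changes it by at least $\gamma$.
Moreover, Problem~\ref{pb:kopt} is in PLS.
\end{lemma}
\begin{proof}
Scale $P$ to have integer coordinates, and let the integer $\Delta$ bound its diameter.
The change in length is a signed sum of at most $2k$ square roots of integers.
It is an algebraic integer of degree at most $4^k$ whose conjugates have absolute value at most $2k\Delta$.
If it is non-zero, then the product of its conjugates is a non-zero integer, so its absolute value is at least $(2k\Delta)^{-4^k}$.

Polynomial precision therefore decides whether a move shortens a tour, and we take the shortening moves as the neighborhood.
Each of them decreases the integer cost $\sum_{e\in T}\lfloor 2k|e|/\gamma\rfloor$.
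\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Statement (i) follows from Lemma~\ref{lem:gap}, Theorem~\ref{thm:maxcut}, and property (a).
Now take a cut $x$ and the tour given by (b).
By (c) and (a), $\pi$ maps any run of $k$-Opt from this tour to a sequence of improving steps from $x$ to a locally maximal cut, possibly with repetitions.
Hence (ii) and (iii) also follow from Theorem~\ref{thm:maxcut}.\qed

\section{From Cuts to Cell Systems}
\label{sec:cells}

Our first step replaces $H$ by a system in which all interactions have short range.
A \emph{cell system} is a connected graph of maximum degree at most ten, drawn in the plane so that each edge is crossed at most once.
Its vertices, the \emph{cells}, hold one to three bits each, and a \emph{state} assigns values to all the bits.
The objective, to be maximized, is $F=\sum_\kappa F_\kappa$, where $F_\kappa$ is a table of non-negative integers indexed by the bits of the cell $\kappa$ and of its neighbors.
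A state is \emph{stable} if no change to a single cell increases $F$.

\begin{theorem}
\label{thm:cells}
For fixed $k$ and a given $H$ of maximum degree at most five, one can compute in polynomial time a cell system whose bits include $x_1,\dots,x_h$.
It has a class of \emph{valid} states with these properties.
\begin{enumerate}
\item[(a)] Every stable state is valid, and its cut $x$ is locally maximal.
\item[(b)] Every cut can be extended to a valid state in polynomial time.
\item[(c)] Suppose that $s$ is valid, that $s'$ differs from $s$ in at most $k$ cells, and that $F(s')\ge F(s)$.
Then $s'$ is valid, and its cut either equals that of $s$ or results from it by one improving step.
\end{enumerate}
\end{theorem}

\paragraph{Cables.}
The bit $x_u$ is stored in a cell called the \emph{hub} of $u$.
A \emph{cable} is a path of cells $1,\dots,L$, where cell $j$ holds a \emph{flag} $f_j$, a \emph{value} $a_j$, and a \emph{wish} $g_j$.
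A cable also has two end values $a_0$ and $a_{L+1}$, which are hub bits or constants.
Its rules are
\begin{enumerate}
\item[(R1)] $f_j\ge f_{j+1}$, for $1\le j<L$;
\item[(R2)] if $f_j=1$, then $a_j=a_{j-1}$, for $1\le j\le L$;
\item[(R3)] if $f_j=0$, then $a_j=a_{j+1}$, for $1\le j\le L$.
\end{enumerate}
When the rules hold, the flags and values are determined by the end values and a \emph{front} $t\in\{0,\dots,L\}$.
The cells $j\le t$ have flag $1$ and value $a_0$, and the others have flag $0$ and value $a_{L+1}$.
Moving the front by one position changes a single cell.

Let $\ell>k$ be an integer to be chosen below.
We use three kinds of cables.
\begin{itemize}
\item Each edge $uv$ with $u<v$ has an \emph{edge cable} of $\ell$ cells, which starts at the hub of $u$ and ends at the hub of $v$.
Its end values are $a_0=x_u$ and $a_{\ell+1}=x_v$.
\item Each vertex $u$ has a \emph{lock} of $\ell$ cells, whose first and last cells are both adjacent to the hub of $u$.
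Its end values are $a_0=x_u$ and $a_{\ell+1}=0$.
\item There is one \emph{key} of $(h+1)\ell$ cells, with both end values $0$.
Its cells $u\ell$ and $u\ell+1$ are adjacent to the hub of $u$.
\end{itemize}
A vertex $u$ is \emph{ready} if three conditions hold.
First, the key has $f_{u\ell}=1$ and $f_{u\ell+1}=0$.
Second, the edge cables starting at $u$ have $f_1=0$, and those ending at $u$ have $f_\ell=1$.
Third, $\sum_{e\ni u}w_e(2a^e-1)\ne0$, where $a^e$ is the value in the cell of the cable of $e$ adjacent to the hub of $u$.
The last rule is
\begin{enumerate}
\item[(R4)] the last flag of the lock of $u$ is $1$, unless $u$ is ready.
\end{enumerate}
A state is \emph{valid} if it obeys all the rules.
In a valid state, at most one vertex $u$ is ready, by the first condition.
For this vertex, $a^e$ is the bit of the other endpoint of $e$, so the third condition says that changing $x_u$ changes the weight of the cut.

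With the conventions $f_0=1$ and $f_{\ell+1}=0$, the cable of an edge $e$ earns $w_e$ for each $j\in\{0,\dots,\ell\}$ such that $f_j=1$, $f_{j+1}=0$, and $a_j\ne a_{j+1}$.
The total earned is the \emph{reward}.
In a valid state it equals the weight of the cut, wherever the fronts are.

\paragraph{The Guiding Circuit.}
Steering otherwise indifferent bits by a circuit of small weight is a known technique~\cite{ET11,MT10}.
We use it to move the fronts.
Let $u^*$ be the smallest improving vertex of $x$, or $1$ if there is none.
We give each cable a \emph{target}.
It is $u^*\ell$ for the key, $0$ for the lock of $u^*$ and for the edge cables starting at $u^*$, and $\ell$ for all other cables.
The wish $g_j$ is meant to be $1$ exactly when $j$ is at most the target.

Divide the cables into \emph{stretches} of $\ell$ cells, so that the intended wish is constant on each stretch.
Take a Boolean circuit of polynomial size that computes these constants from $x$, with fan-in and fan-out at most two and one wire leaving each input.
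Lead each output by a wire to the first cell of its stretch, subdivide every wire by $\ell$ copy gates, and make each gate a cell with one bit.
The wishes also count as copy gates: the first wish of a stretch copies the wire, and each later wish copies its predecessor.
A gate is \emph{correct} if its bit agrees with what it computes from its inputs.

The graph of cells consists of small pieces (each hub with its neighbors, each original gate, and each end of the key) joined by paths of at least $\ell-1$ edges.
The pieces are outerplanar, and the way they are joined does not depend on $\ell$.
Draw the pieces without crossings, and draw the paths as curves with polynomially many crossings.
For a polynomially large $\ell$, the cells can be spread along the curves so that each edge is crossed at most once.

\paragraph{The Objective.}
We order the rules cable by cable, with the locks last.
Within a cable, (R4) comes first if the cable is a lock, followed by (R1) for decreasing $j$, by (R2) for increasing $j$, and by (R3) for decreasing $j$.
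The objective compares states lexicographically according to
\begin{enumerate}
\item whether each rule is obeyed, in the above order;
\item the reward;
\item whether each gate is correct, in topological order;
\item the number of cable cells whose flag equals their wish.
\end{enumerate}
To realize this order, weight each criterion so that one unit of it exceeds the largest possible total of all later criteria.
The weights have polynomially many bits.
Every term involves only one cell and its neighbors, so we obtain a cell system.

\begin{lemma}
\label{lem:valid}
In a stable state, all rules are obeyed and all gates are correct.
\end{lemma}
\begin{proof}
Suppose that some rule is violated, and consider the first one.
If it is (R1), set $f_j=1$; if it is (R4), set the last flag of the lock to $1$; otherwise, change $a_j$.
The changed bit occurs in no earlier rule, except in the case of (R3), where $a_j$ occurs in (R2) for $j$ and possibly for $j+1$.
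Those rules are void, because $f_j=0$ and (R1) holds on this cable.
So $F$ increases, a contradiction.

The bits of the gates occur neither in the rules nor in the reward.
Hence changing the first incorrect gate, if there were one, would also increase $F$.
\end{proof}

\begin{lemma}
\label{lem:stable}
The cut of a stable state is locally maximal.
\end{lemma}
\begin{proof}
Suppose that $u=u^*$ is improving.
By Lemma~\ref{lem:valid}, the state is valid and the wishes are as intended.
Moving a front one position toward its target then increases $F$, provided that (R4) still holds.
Raising a flag of a lock never violates (R4), so every lock other than that of $u$ has its front at $\ell$.

Suppose that the key or an edge cable at $u$ is off target.
Then $u$ is not ready, so its lock also has its front at $\ell$, and the offending front can move without violating (R4).
Thus these cables are on target, and $u$ is ready.
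The front of the lock of $u$ is then free to move, so it is at its target $0$.
Now every rule in which $x_u$ occurs is void.
Changing $x_u$ keeps the state valid and increases the reward, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cells}.}
The two lemmas give (a).
For (b), set all flags to $1$ and all values of each cable to its $a_0$.

In (c), the inequality $F(s')\ge F(s)$ implies that $s'$ is valid and that its cut $x'$ weighs at least as much as the cut $x$ of $s$.
Suppose that $x_u\ne x'_u$.
Every cell of the lock of $u$ with flag $1$ in $s$ has a different flag or a different value in $s'$.
As $\ell>k$, the last flag of this lock is $0$ in $s$, so $u$ is ready in $s$.
Hence $u$ is the only vertex where $x$ and $x'$ differ, and the two cuts have different weights.\qed

\section{From Cell Systems to Planar Independent Sets}
\label{sec:IS}

We now remove the remaining crossings.
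An independent set $I$ of a vertex-weighted graph is \emph{$c$-stable} if no heavier independent set differs from $I$ in at most $c$ vertices.

\begin{theorem}
\label{thm:IS}
There is an absolute constant $c$ with the following property.
From a cell system one can compute in polynomial time a connected plane graph $G$ of maximum degree three, with positive integer weights $\omega$ and one designated vertex for each bit.
Let $\sigma(I)$ be the state in which a bit is $1$ when its designated vertex is in $I$.
There are an integer $M$ and a class of \emph{full} independent sets such that:
\begin{enumerate}
\item[(a)] every $c$-stable independent set $I$ is full, and $\sigma(I)$ is stable;
\item[(b)] for every state $s$, a full set $I$ with $\sigma(I)=s$ can be computed in polynomial time;
\item[(c)] a full set $I$ has weight $M+F(\sigma(I))$, and any other independent set weighs less than $M$.
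\end{enumerate}
\end{theorem}

\paragraph{The Formula.}
For each cell $\kappa$ and each entry $\beta$ of the table $F_\kappa$, build a chain of binary AND gates that tests whether the bits of $\kappa$ and of its neighbors equal $\beta$.
Each gate has a new variable $y$, and its relation $y\Leftrightarrow(l\wedge l')$ to its input literals is expressed by three \emph{gate clauses}.
The last variable of the chain yields the \emph{profit} $F_\kappa(\beta)$ when it is true.
Every state extends uniquely to a satisfying assignment, whose total profit is $F$.

Draw the incidence graph of variables and clauses by placing the bits and chains of each cell near that cell, and by following the edges of the cell system.
All degrees are $O(1)$, and each edge has $O(1)$ crossings.

\paragraph{Crossovers.}
Lichtenstein~\cite{Lic82} gives a fixed formula, with at most three literals per clause, whose connected incidence graph can be drawn without crossings in a disk with four \emph{terminal} variables $a,b,a',b'$ on the boundary in this order.
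An assignment of the terminals extends to a satisfying assignment if and only if $a=a'$ and $b=b'$.

Put a fresh such \emph{crossover} on each crossing.
An edge from a variable $y$ to a clause is thereby cut into pieces, and we call the terminals along it \emph{copies} of $y$.
The last copy replaces $y$ in the clause.
Every other piece joins two variables, and we replace it by two \emph{link clauses} stating that they are equal.
The resulting formula is planar, each variable occurs $O(1)$ times, and each original variable has $O(1)$ copies.

\paragraph{The Graph.}
We apply the classical reduction to independent set, as in~\cite{Lic82}.
A variable with $d$ occurrences becomes a cycle of $2d+2$ vertices, labeled true and false alternately.
Each occurrence receives its own pair of consecutive vertices, in the order given by the drawing.
A clause becomes a clique with one vertex per literal, and this vertex is joined to the vertex of its pair whose label falsifies the literal.
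This graph $G$ is connected and plane, and has maximum degree three.
We designate one true vertex on each cycle.

Give weight $M_1$ to the vertices of the cycles, $M_2$ to those of the crossover clauses, $M_3$ to those of the link clauses, and $M_4$ to those of the gate clauses.
Add the profit of each variable to the weight of its designated vertex.
Choose $M_4,M_3,M_2,M_1$ in this order, each larger than the sum of all profits and of all vertex weights assigned before it.
An independent set is \emph{full} if it contains half of every cycle and one vertex of every clique.

\paragraph{Proof of Theorem~\ref{thm:IS}.}
A full set contains either all the true or all the false vertices of each cycle, and so describes an assignment, which is satisfying.
Conversely, every satisfying assignment gives a full set.
Properties (b) and (c) follow, with $M$ the common weight of the full sets without the profits.

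Let $I$ be $c$-stable, where $c$ exceeds the size of each of the bounded changes below.
If $I$ contained less than half of some cycle, we could take the true vertices of that cycle instead, discard their neighbors, and gain weight.
So $I$ describes an assignment.
It contains a vertex of the clique of every satisfied clause, since otherwise one could be added, and of no other clique.
Any change to $O(1)$ variables can be carried out by changing $O(1)$ vertices.
Hence no such change increases the weight of the satisfied clauses plus the profit.

If a crossover clause is violated, give the variables of that crossover a satisfying assignment.
Only lighter clauses can break, so this is a gain.
Thus all crossovers are satisfied.

To \emph{refresh} an original variable $y$, set all its copies to the value of $y$, and reassign the inner variables of the crossovers concerned so as to satisfy them, leaving all other terminals unchanged.
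This changes $O(1)$ variables, satisfies all links of $y$, and breaks no crossover clause or link clause.
Thus all links are satisfied.

If a gate clause is violated, recompute and refresh the gate variables of its chain.
These occur in no other chain, so no clause breaks.
Thus $I$ is full.
Finally, changing one cell requires recomputing $O(1)$ chains and refreshing $O(1)$ variables, and it leads to another full set.
By (c), the state $\sigma(I)$ is stable.\qed

\section{From Independent Sets to Point Sets}
\label{sec:points}

This section represents the independent sets of a connected plane graph $G$ of maximum degree three by the shortest tours of a point set.
The weights play no role until Section~\ref{sec:weights}.

\begin{theorem}
\label{thm:points}
From $G$ one can compute in polynomial time a set $P\subset\mathbb{Q}^2$ such that every shortest tour $T$ of $P$ encodes an independent set $I(T)$, and the following holds.
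\begin{enumerate}
\item[(a)] For every independent set, a shortest tour encoding it can be computed in polynomial time.
\item[(b)] If an independent set $I'$ differs from $I(T)$ in at most $c$ vertices, then a $36c$-move leads from $T$ to a shortest tour encoding $I'$.
\item[(c)] A $k$-move between two shortest tours changes the encoded set in at most $k$ vertices.
\end{enumerate}
\end{theorem}

\paragraph{Nodes and Regions.}
We first build a bipartite plane graph $B$, whose vertices are \emph{nodes} and \emph{regions}.
The vertices of $G$ are the \emph{main nodes}.
Replace each edge $uv$ of $G$ by two regions, both adjacent to $u$ and to $v$.
Attach regions of degree one until every main node has degree six.
For each main node $v$, with regions $r_1,\dots,r_6$ in cyclic order, add five \emph{filler nodes}.
The $i$-th is adjacent to $r_i$ and $r_{i+1}$, and is drawn alongside the path $r_ivr_{i+1}$.

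For a set $S$ of nodes, let $B[S]$ be the subgraph induced by $S$ and all the regions.
We use two properties.
\begin{enumerate}
\item[(B1)] A set $I$ of main nodes is independent in $G$ if and only if $B[I]$ is a forest.
Indeed, two adjacent vertices give a $4$-cycle, while an independent set gives disjoint stars.
\item[(B2)] The fillers alone connect all the regions, because $G$ is connected.
\end{enumerate}

\paragraph{The Skeleton.}
Thicken each region, together with its edges, into a \emph{black} topological disk that has the adjacent nodes on its boundary.
Different disks meet only at nodes.
Their boundaries form a plane multigraph on the nodes, the \emph{skeleton}.
Twelve half-edges, called \emph{rays}, leave each main node, and four leave each filler.
The wedges between consecutive rays are alternately black and white, and the black wedges correspond to the edges of $B$.

Suppose that we cut out a small disk around each node and reconnect its rays in pairs by disjoint arcs.
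The arcs divide the small disk into pieces.
Each arc has an even number of rays on either side, so each piece meets wedges of only one color.
The black pieces thus partition the edges of $B$ at the node.
Splitting every node of $B$ according to its partition yields the \emph{split graph} of the pairings.
The next lemma is a form of the classical correspondence between spanning trees and non-crossing Euler tours~\cite{Kot68}.

\begin{lemma}
\label{lem:tree}
The pairings turn the skeleton into a single closed curve if and only if their split graph is a tree.
\end{lemma}
\begin{proof}
The curves form the boundary of the union of the truncated black disks and the black pieces.
This union is a compact surface in the plane, homotopy equivalent to the split graph.
Its boundary is a single curve exactly when it is connected and has no holes.
\end{proof}

\paragraph{Node Gadgets.}
Each node is the center of a polygon with sides of length $1$.
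Relative to the node, the polygon of a filler is the square with vertices $(\pm0.5,\pm0.5)$, and that of a main node is the dodecagon with vertices
\[
(\pm0.5,\pm1.9),\qquad(\pm1.3,\pm1.3),\qquad(\pm1.9,\pm0.5).
\]
The rays will pass through the vertices of the polygon (Figure~\ref{fig:node}), so that any two of them form an angle of more than $\pi/8$.
A side has the color of the wedge that it spans.
In a polygonal drawing of the skeleton, the nodes and bends are called \emph{sites}, and the straight pieces between them \emph{segments}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.38]
\foreach \s in {0,1}{
\begin{scope}[shift={(14*\s,0)}]
\ifnum\s=1
\fill[black!15] (15:1.93) \foreach \j in {1,...,11}{-- (15+30*\j:1.93)} -- cycle;
\fi
\foreach \j in {0,...,5}{
\fill[black!15] (60*\j-15:1.93)--(60*\j-15:5.2)--(60*\j+15:5.2)--(60*\j+15:1.93)--cycle;}
\foreach \j in {0,...,5}{
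\draw[very thick] (60*\j-15+30*\s:1.93)--(60*\j+15+30*\s:1.93);}
\foreach \j in {0,...,11}{
\draw (15+30*\j:1.93)--(15+30*\j:5.2);
\foreach \q in {1.93,2.88,3.83,4.78}{\fill (15+30*\j:\q) circle (0.11);}}
\end{scope}}
\end{tikzpicture}
\caption{A main node that is off (left) and on (right). The black disks and pieces are shaded.}
\label{fig:node}
\end{figure}

\begin{lemma}
\label{lem:drawing}
There is an integer $D$, polynomial in the size of $G$, such that for every positive integer $\Lambda$ one can compute in polynomial time a crossing-free polygonal drawing of the skeleton, with rational coordinates, in which:
\begin{enumerate}
\item the segments at a node point toward the vertices of its polygon, and the two segments at a bend form an angle of at least $\pi/2$;
\item every segment has length at least $10\Lambda$, and every site is at distance at least $10\Lambda$ from the segments not incident to it;
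\item all sites are within distance $D\Lambda$ of the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each node by a plane binary tree whose root has degree one and whose leaves continue as the rays, in their cyclic order.
After subdividing edges, this is a simple plane graph of maximum degree three.
It has an orthogonal drawing with the same embedding on a grid of polynomial size, computable in polynomial time~\cite{Tam87}.
Refine the grid by a constant factor, and replace each tree by four or twelve parallel tracks running from the leaves to the root.
At the root, insert a rotated copy of a fixed rational drawing that leads the tracks to one point along the prescribed directions.
Acute bends are avoided in the two fixed drawings by cutting off corners.
All lengths and distances in the second item are now bounded below by an absolute constant.
Scale by a constant multiple of $\Lambda$.
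\end{proof}

In particular, distinct sites are at least $10\Lambda$ apart, and so are segments without a common site.
We take
\[
\Lambda=300\,m_0D^2,
\]
where $m_0$ is the absolute constant of Lemma~\ref{lem:short}, which does not depend on $\Lambda$.

\paragraph{The Point Set.}
The set $P$ contains the vertices of the polygons and the bends, but not the nodes themselves.
Each segment carries two of these points, and we fill the interval between them with equally spaced points, at a spacing strictly between $0.9$ and $1$.
An edge between consecutive points of a segment is called \emph{fixed}.

\begin{lemma}
\label{lem:distances}
The fixed edges are shorter than $1$, the sides have length $1$, and all other pairs of points of $P$ are more than $1$ apart.
\end{lemma}
\begin{proof}
Only pairs on different segments with a common site need checking.
At a bend, their distance is at least $0.9\sqrt2>1$.
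At a node, taken as the origin, the points are $sa$ and $tb$, where $a\ne b$ are vertices of the polygon and $s,t\ge1$.
In both polygons, $\ip ab<\min(|a|^2,|b|^2)$; in the dodecagon, the left side is at most $3.36$ and the right side at least $3.38$.
Hence
\[
|sa-tb|\,|a-b|\ \ge\ s\ip a{a-b}+t\ip b{b-a}\ \ge\ |a-b|^2,
\]
and the last inequality is strict unless $s=t=1$.
Finally, the diagonals of the polygons are longer than $1$.
\end{proof}

For a set $S$ of nodes, let $T_S$ consist of all fixed edges, the white sides at the nodes of $S$, and the black sides at the other nodes.
We say that the nodes of $S$ are \emph{on} and the others \emph{off}.
The split graph of $T_S$ is $B[S]$ with some extra leaves.
By Lemma~\ref{lem:tree}, $T_S$ is a tour if and only if $B[S]$ is a tree.
We call such tours \emph{standard}.

\paragraph{Proof of Theorem~\ref{thm:points}.}
If $T_S$ is standard, then the set $I(T_S)$ of main nodes in $S$ is independent by (B1).
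Conversely, by (B1) and (B2), every independent set extends greedily by fillers to a set $S$ such that $B[S]$ is a tree.

A tour has length $|P|+\sum_e(|e|-1)$.
By Lemma~\ref{lem:distances}, it is shortest exactly when it contains all fixed edges and otherwise only sides.
In that case its sides form a perfect matching of each polygon.
So the shortest tours are the standard ones, and (a) and (c) follow.

For (b), write $T=T_{I\cup J}$, where $J$ is a set of fillers.
Deleting a main node from a forest adds at most five components, so $B[I'\cup J]$ has at most $5c+1$ components.
Start from the forest $B[I']$ and add fillers of $J$ as long as one of them joins two components.
At most $5c$ other fillers then complete a tree $B[I'\cup J']$.
Counting the edges of both trees gives $5|I|+|J|=5|I'|+|J'|$, so $|J\setminus J'|\le10c$.
Passing from $T$ to $T_{I'\cup J'}$ therefore replaces at most $6c+2\cdot15c=36c$ edges.\qed

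\section{Structure of the Locally Optimal Tours}
\label{sec:structure}

We now show that the point set $P$ of Section~\ref{sec:points} has no unintended local optimum.

\begin{theorem}
\label{thm:structure}
There is an absolute constant $k_1$ such that, for $k\ge k_1$, every $k$-optimal tour of $P$ is standard.
\end{theorem}

Throughout the section, $T$ is a $k$-optimal tour and $T_0$ is a standard tour, so all edges of $T_0$ have length at most $1$.
After two preliminary lemmas, we confine the difference between $T$ and $T_0$ to disks of constant radius around the sites.
We then examine $T$ inside those disks.

\paragraph{Crossings and Shortcuts.}
The first lemma is well known (see~\cite{BHZ23}).
We include a proof because $P$ has many collinear points.

\begin{lemma}
\label{lem:simple}
The tour $T$ is a simple polygon.
\end{lemma}
\begin{proof}
A proper crossing is removed by a shortening flip.
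It remains to exclude that a point $p\in P$ lies in the interior of an edge $ab$.
Moving $p$ onto that edge is a $3$-move, so $p$ must lie between its two neighbors in $T$.
Orient $T$ so that $b$ follows $a$, and let $q$ be the predecessor of $p$.
If $q$ is not on the line $ab$, then replacing $ab,qp$ by $aq,bp$ shortens $T$.
Hence, at any point interior to an edge, $T$ runs straight along the line of that edge.

Consider the maximal straight subpath of $T$ that contains $ab$, and the one that visits $p$.
They overlap and share no edge.
An endpoint of one cannot lie strictly between the endpoints of the other, since it would either be interior to an edge or have degree three.
So the two paths have the same endpoints and together form $T$.
This is impossible, as $P$ is not collinear.
\end{proof}

\begin{lemma}
\label{lem:shortcut}
Let $p_1q_1,\dots,p_mq_m$ be distinct edges of $T$ such that $|q_ip_{i+1}|\le1$ for $i<m$.
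If $3m\le k$, then $\sum_{i=1}^m|p_iq_i|\le|p_1q_m|+3m$.
\end{lemma}
\begin{proof}
Delete these edges, and insert the edges $q_ip_{i+1}$ and $q_mp_1$.
Every point still has degree two, so we obtain at most $m$ cycles, possibly with loops or parallel edges.
While there are several cycles, some edge $pq$ of $T_0$ joins two of them.
Choose edges $pp'$ and $qq'$ of these cycles and replace them by $pq$ and $p'q'$.
This merges the two cycles and adds at most $2|pq|\le2$ to the length.
In the end, we have made a $3m$-move to a tour of length at most $|T|-\sum_i|p_iq_i|+|p_1q_m|+3(m-1)$.
This tour is not shorter than $T$.
\end{proof}

To convert this bound into a bound on angles, we use the following inequality.
For non-zero vectors $u,u'$ with unit directions $\hat u,\hat u'$,
\begin{equation}
\label{eq:turn}
|u|+|u'|-|u+u'|=\frac{|u|\,|u'|\,|\hat u-\hat u'|^2}{|u|+|u'|+|u+u'|}\ \ge\ \frac14\min(|u|,|u'|)\,|\hat u-\hat u'|^2 .
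\end{equation}

\paragraph{Strings.}
Every point has the same degree in $T\setminus T_0$ as in $T_0\setminus T$.
Hence these edges can be partitioned into closed walks that alternate between the two sets.
A \emph{string} is the cyclic sequence $p_1q_1,p_2q_2,\dots$ of the edges of $T$ along one such walk; each $q_ip_{i+1}$ is then an edge of $T_0$.
An edge of a string is \emph{long} if its length is at least $\Lambda$, and \emph{short} otherwise.

The endpoints of an edge of a string do not lie on a common segment.
Otherwise the edge would be fixed, and hence in $T_0$, or it would pass through a point of $P$, against Lemma~\ref{lem:simple}.
So the endpoints of a short edge $pq$ lie on two segments with a common site $v$, and we say that the edge \emph{belongs} to $v$.
Since $\angle pvq\ge\pi/8$ and $\sin(\pi/8)>1/3$, we have
\begin{equation}
\label{eq:belongs}
\max(|vp|,|vq|)\le3|pq|.
\end{equation}
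As the sites are at least $10\Lambda$ apart, consecutive short edges of a string belong to the same site.
The next lemma says that a string cannot spiral around a site for long.

\begin{lemma}
\label{lem:short}
There is an absolute constant $m_0$ such that any $m_0$ distinct consecutive edges of a string include a long edge.
\end{lemma}
\begin{proof}
Consider consecutive short edges, all belonging to a site $v$.
Call such an edge \emph{outer} if both endpoints are at distance at least $3000$ from $v$.
The segments at $v$ carry $O(1)$ points closer to $v$ than that, so only $O(1)$ of the edges are not outer.
It suffices to show that at most $17$ outer edges are consecutive.

Let $p_iq_i$ and $p_{i+1}q_{i+1}$ be outer, and put $u_j=q_j-p_j$.
By~\eqref{eq:belongs}, both edges have length at least $1000$.
Lemma~\ref{lem:shortcut} gives $|u_i|+|u_{i+1}|\le|u_i+u_{i+1}|+7$.
By~\eqref{eq:turn}, $|\hat u_i-\hat u_{i+1}|^2\le0.028$, so the angle between $u_i$ and $u_{i+1}$ is less than $\pi/16$.

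Let $\theta_i\in[0,\pi]$ be the angle between $u_i$ and $p_i-v$.
This is an exterior angle of the triangle $vp_iq_i$, so the angle between $u_i$ and $q_i-v$ equals $\theta_i-\angle p_ivq_i\le\theta_i-\pi/8$.
The edge $q_ip_{i+1}$ of $T_0$ is far from all sites, so it is fixed, and $p_{i+1}-v$ has the same direction as $q_i-v$.
Therefore $\theta_{i+1}\le\theta_i-\pi/8+\pi/16=\theta_i-\pi/16$.
This can happen at most $16$ times in a row.
\end{proof}

From now on, we assume that $k\ge6m_0$.

\begin{lemma}
\label{lem:long}
Every string has at most $2m_0$ edges.
\end{lemma}
\begin{proof}
Suppose not, and cut the string before each long edge.
By Lemma~\ref{lem:short}, this gives a cyclic sequence of at least three blocks of at most $m_0$ edges each.
Let $z_i$ be the first point of the $i$-th block, and let $\lambda_i\ge\Lambda$ be the total length of its edges.
The triangle inequality and Lemma~\ref{lem:shortcut} give
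\[
|z_iz_{i+1}|-m_0\le\lambda_i\le|z_iz_{i+1}|+4m_0,
\qquad
\lambda_{i-1}+\lambda_i\le|z_{i-1}z_{i+1}|+7m_0 .
\]
Choose $i$ so that $z_i$ is farthest from the origin, and put $u=z_i-z_{i-1}$ and $u'=z_{i+1}-z_i$.
Then
\[
\min(|u|,|u'|)\ge\Lambda/2
\qquad\text{and}\qquad
|u|+|u'|-|u+u'|\le9m_0 .
\]
Expanding $|z_i-u|^2\le|z_i|^2$ yields $\ip{z_i}{\hat u}\ge|u|/2\ge\Lambda/4$.
In the same way, $|z_i+u'|^2\le|z_i|^2$ yields $\ip{z_i}{\hat u'}\le-\Lambda/4$.
Since $|z_i|\le D\Lambda$, it follows that $|\hat u-\hat u'|\ge1/(2D)$.
Now~\eqref{eq:turn} gives $9m_0\ge\Lambda/(32D^2)$, which contradicts $\Lambda=300\,m_0D^2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:structure}.}
By Lemmas~\ref{lem:long} and~\ref{lem:shortcut}, the edges of each string have total length at most $7m_0$, so they are all short.
Let the \emph{core} of a site be the closed disk of radius $21m_0$ around it.
The cores are far apart and contain the polygons, and by~\eqref{eq:belongs}, every edge of $T\setminus T_0$ lies in a core.
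Thus every point outside the cores is incident in $T$ to its two fixed edges.
Inside a core, $T$ consists of paths that connect the incident segments in pairs, and these paths are disjoint by Lemma~\ref{lem:simple}.
By Lemma~\ref{lem:tree}, the split graph of these pairings is a tree.

Call a core \emph{standard} if the edges of $T$ inside it are all its fixed edges together with, in the case of a node, the sides of one color.
The number of edges inside a core is determined by the degrees of its points.
By Lemma~\ref{lem:distances}, replacing the contents of a core by standard contents therefore never increases the length, and strictly decreases it if the core was not standard.

Suppose that some core is not standard.
If its site is a bend, making it standard gives a shorter tour.
If its site is a node, make it standard with the node off.
The split graph becomes a forest with at most six components, each containing a region.
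While this forest is disconnected, (B2) provides a filler whose two regions lie in different components.
Make the core of that filler standard with the filler on, which merges the two components.
After at most five such steps the split graph is a tree again, and by Lemma~\ref{lem:tree} we have a tour shorter than $T$.

We have changed at most six cores, each with $O(m_0)$ points.
This is a $k$-move if $k_1$ is a large enough constant, a contradiction.
So all cores are standard, and so is $T$.\qed

\section{Encoding the Weights}
\label{sec:weights}

It remains to prove Theorem~\ref{thm:simulation}.
Let $k\ge k_0=\max(k_1,36c)$, with $c$ from Theorem~\ref{thm:IS} and $k_1$ from Theorem~\ref{thm:structure}.
From $H$, construct in turn the cell system, the weighted graph $G$, and the point set $P$.

\paragraph{Perturbation.}
For each main node $v$, choose a vertex $p_v$ of its dodecagon.
Let $u_{\rm w}$ and $u_{\rm b}$ be the unit vectors from $p_v$ along its white and black sides, and let $z_v$ be the rational vector with $\ip{z_v}{u_{\rm w}}=1$ and $\ip{z_v}{u_{\rm b}}=0$.
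The angles of the dodecagon have sine $3/5$ or $7/25$, so $|z_v|<4$.
Let $W$ be the total weight of $G$, let $\gamma$ be given by Lemma~\ref{lem:gap} for $P$, and put $\varepsilon=\gamma/(17W^2)$.
The set $P^*$ is obtained from $P$ by moving each $p_v$ by $\varepsilon\,\omega(v)z_v$.
We identify the tours of $P^*$ with those of $P$.

\begin{lemma}
\label{lem:perturb}
A $k$-move that strictly shortens or lengthens a tour in $P$ does the same in $P^*$.
If $T$ and $T'$ are standard and $\omega(I(T'))>\omega(I(T))$, then $T'$ is shorter than $T$ in $P^*$.
\end{lemma}
\begin{proof}
The perturbation changes the length of any tour by at most $8\varepsilon W<\gamma/2$, which proves the first claim.
For a unit vector $u$ and any vector $\delta$, we have
\[
1-\ip u\delta\ \le\ |u-\delta|\ \le\ 1-\ip u\delta+|\delta|^2/2 .
\]
All standard tours have the same fixed edges, and a standard tour $T$ uses the white side at $p_v$ if $v\in I(T)$ and the black side otherwise.
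Hence its length in $P^*$ is $C-\varepsilon\,\omega(I(T))+\eta$, where $C$ does not depend on $T$ and $0\le\eta\le8\varepsilon^2W^2<\varepsilon$.
The weights are integers, so the second claim follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:simulation}.}
A tour $T$ is \emph{proper} if it is standard, $I(T)$ is full, and $\sigma(I(T))$ is valid.
For a standard tour, let $\pi(T)$ be the cut of the state $\sigma(I(T))$; for any other tour, let it be the zero vector.
Property (b) follows from Theorems~\ref{thm:cells}(b), \ref{thm:IS}(b), and~\ref{thm:points}(a).

For (a), let $T$ be $k$-optimal in $P^*$.
By Lemma~\ref{lem:perturb}, it is $k$-optimal in $P$, so it is standard by Theorem~\ref{thm:structure}.
By Theorem~\ref{thm:points}(b) and Lemma~\ref{lem:perturb}, the set $I(T)$ is $c$-stable.
Theorems~\ref{thm:IS}(a) and~\ref{thm:cells}(a) then show that $T$ is proper and that $\pi(T)$ is locally maximal.

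For (c), let a $k$-move shorten a proper tour $T$ into $T'$ in $P^*$.
By Lemma~\ref{lem:perturb}, it does not lengthen $T$ in $P$, so $T'$ is a shortest tour of $P$ and hence standard.
The same lemma gives $\omega(I(T'))\ge\omega(I(T))$.
By Theorem~\ref{thm:IS}(c), the set $I(T')$ is full and the objective $F$ has not decreased.
By Theorem~\ref{thm:points}(c), at most $k$ bits of the state have changed.
Theorem~\ref{thm:cells}(c) completes the proof.\qed

\section{Concluding Remarks}
\label{sec:conclusion}

For large constant $k$, finding a $k$-optimal tour is as hard in the Euclidean plane as in an arbitrary metric.
The hardness lies in the low-order digits of the coordinates: before the perturbation, every $k$-optimal tour of our point set is a shortest tour.
High precision cannot be avoided.
With integer coordinates of polynomial magnitude, the bound in Lemma~\ref{lem:gap} shows that every run of $k$-Opt has polynomial length.

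We leave three questions.
\begin{enumerate}
\item How small can $k_0$ be? In particular, is Problem~\ref{pb:kopt} PLS-complete for $k=2$ or $k=3$?
Our proof uses large moves both to update the crossovers and to rebuild the cores.
\item Is $\dd_2(n)$ superpolynomial?
Our gadgets switch between crossing-free tours by exchanging at least four edges, so new gadgets would be needed.
\item Does Theorem~\ref{thm:main} hold for the $L_1$ metric?
The analysis of strings relies on inequality~\eqref{eq:turn}, which fails for norms that are not strictly convex.
\end{enumerate}

\end{document}
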